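\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\supp{\textnormal{supp\,}}
\def\diam{\textnormal{diam\,}}
\def\Capa{\textnormal{Cap}}

\begin{document}

\title{The isodiametric inequality for Riesz capacity below the Newtonian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among compact subsets of $\mathbb{R}^d$ of given diameter, the ball maximizes the Riesz $q$-capacity in the Newtonian case $q=d-2$. Burchard, Choksi and Hess-Childs showed that it fails to do so when $d$ is large compared with $q$. We locate the transition in all sufficiently high dimensions: the ball is a maximizer if and only if $q\ge d-3$. In every dimension $d\ge3$ we also prove that the ball remains a maximizer for $q$ slightly smaller than $d-2$. The proof has a parallel in Shu's idea of extended convexity. We establish a quantitative convexity inequality only for nonnegative measures on Lipschitz radial graphs, and control its error term by Poincar\'e-type inequalities. The Blaschke--Santal\'o inequality and the Hopf--Lax semigroup then place every set of given diameter inside a graph for which this error can be absorbed.
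\end{abstract}

\section{Introduction}\label{sec_intro}

The subject of this paper is the Riesz energy
\begin{equation}
I_q[\rho]=\int_{\mathbb{R}^d}\int_{\mathbb{R}^d}|\bx-\by|^{-q}\rd\rho(\by)\rd\rho(\bx)\,,\qquad d\ge 3,\quad 0<q<d\,,
\end{equation}
for probability measures $\rho$ subject to the constraint
\begin{equation}
\text{{\bf (D)}:}\quad \diam(\supp\rho)\le 2\,.
\end{equation}
For a compact set $K$, let $V_q(K)$ be the least energy of a probability measure on $K$, and let $\Capa_q(K)=V_q(K)^{-1/q}$ be its Riesz capacity. Minimizing $I_q$ under {\bf (D)} is the \emph{isodiametric problem}: maximize $\Capa_q(K)$ among compact sets with $\diam K\le2$. The natural candidate is the closed unit ball $B$, whose boundary we denote by $S$.

The Newtonian case goes back to Szeg\H{o}. Every set of diameter at most 2 lies in a convex body $K$ of constant width 2 \cite{Egg58}, and such a body satisfies $\frac12(K+(-K))=B$. Hence the Brunn--Minkowski inequality for capacity and its equality case give the following.
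\begin{theorem}[\cite{Bor83,CJL96}]\label{thm_newton}
If $K\subset\mathbb{R}^d$ is a convex body of constant width 2, then $\Capa_{d-2}(K)\le\Capa_{d-2}(B)$, with equality only if $K$ is a ball.
\end{theorem}
The same argument gives the inequality for $q=d-1$ by \cite{NR15}, and for $d-1<q<d$ by the recent work \cite{CL26}. See also \cite{Den26} for sharp comparisons between capacities with different exponents.

Below the Newtonian exponent the answer changes. Burchard, Choksi and Hess-Childs \cite{BCH20} obtained the isodiametric problem as the limit $\alpha\to\infty$ of the interaction energies with potential $\frac{|\bx|^\alpha}{\alpha}+\frac{|\bx|^{-q}}{q}$. They proved that for each fixed $q>0$ the ball is not a maximizer once $d$ is large enough. Clark and Laugesen \cite{CL24} placed the problem in a general program on ratios of capacities. They expect a threshold at which symmetry breaks, and leave its position open. We know of no earlier result showing that the ball is a maximizer for any $0<q<d-2$.

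Our two main results concern this range.
\begin{theorem}\label{thm_main1}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and $d-3\le q\le d-2$. Then every compact $K\subset\mathbb{R}^d$ with $\diam K\le2$ satisfies
\begin{equation}\label{iso}
\Capa_q(K)\le\Capa_q(B)\,,
\end{equation}
with equality if and only if $S\subset K\subset B$ after a translation. Equivalently, the uniform measure on $S$ is the unique minimizer of $I_q$ under {\bf (D)}, up to translation.
\end{theorem}
\begin{theorem}\label{thm_main2}
For every $d\ge3$ there exists $q_-(d)<d-2$ such that the conclusions of Theorem \ref{thm_main1} hold for $q_-(d)<q\le d-2$.
\end{theorem}

The exponents on either side are much easier. We include short proofs by standard methods in order to complete the picture.
\begin{theorem}\label{thm_rest}
\textnormal{(i)} If $d\ge3$ and $d-2<q<d$, then \eqref{iso} holds whenever $\diam K\le 2$.

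\textnormal{(ii)} If $0<q<d-3$, or if $d=3$ and $q>0$ is sufficiently small, then \eqref{iso} fails for some smooth convex body of constant width 2.
\end{theorem}
\begin{corollary}\label{cor_threshold}
Let $d\ge d_0$ and $0<q<d$. The ball maximizes $\Capa_q$ among compact subsets of $\mathbb{R}^d$ of given diameter if and only if $q\ge d-3$.
\end{corollary}

The case $d=3$ of Theorem \ref{thm_rest}(ii) shows that some restriction on the dimension is needed in this corollary. Our $d_0$ is effective but very large, and we do not determine the threshold for $3\le d<d_0$.

We next describe the proof of Theorem \ref{thm_main1}.

\subsection{Convexity on a restricted class}

The constraint {\bf (D)} is not preserved by linear interpolation, so the convexity of $I_q$ cannot be applied directly. For finite $\alpha$, linear interpolation convexity is available when $2\le\alpha\le4$ \cite{Lop19}. Shu \cite{Shu25} went beyond this range by observing that convexity is needed only among the measures that can actually compete. On that class, he absorbs the unfavorable part of the energy into the repulsive part by a Poincar\'e-type comparison of Sobolev norms. Our argument for $\alpha=\infty$ resembles this strategy, although we use none of the theorems of \cite{Shu25}.

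In our problem the competing measures live on radial graphs $\{e^{T(\omega)}\omega:\omega\in S\}$ with $T$ Lipschitz. The energy on such a graph is a quadratic form whose kernel can be smaller than the round kernel by a factor exponential in $d$. Theorem \ref{thm_convex} shows that, for \emph{nonnegative} measures and up to an explicit error term, it nevertheless retains a fraction $cd^{-1/2}$ of the convexity of the round energy. Estimating the error leads to
\begin{equation}\label{sketch1}
\frac{V_q(B)}{V_q(K_T)}\le\int_S e^{qT}\big(1+C\sqrt d\,|\nabla T|^2\big)\rd\sigma\,,
\end{equation}
where $K_T$ is the region enclosed by the graph and $\sigma$ is the uniform probability measure on $S$. The condition $q\ge d-3$ enters here. The inverse of the round kernel is an operator of order $d-1-q$, and it is dominated by the Laplacian exactly when this order is at most 2.

\subsection{Using the diameter constraint}

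Theorem \ref{thm_envelope} shows that every set of diameter at most 2 has a translate inside some $K_T$ with
\begin{equation}\label{sketch2}
\int_S e^{qT}\big(1+c\,d\,|\nabla T|^2\big)\rd\sigma\le1\,.
\end{equation}
Since $cd>C\sqrt d$ for large $d$, the inequalities \eqref{sketch1} and \eqref{sketch2} give \eqref{iso}.

The function $T$ is not the logarithm of the radial function of the set itself. It is obtained by averaging along a Hopf--Lax flow. This device comes from Ledoux's proof \cite{Led17} of Peyre's comparison \cite{Pey18} between the Wasserstein distance and the $\dot H^{-1}$ norm. The initial datum of the flow is controlled by the Blaschke--Santal\'o inequality, whose use to remove the translation mode is in the spirit of \cite{Fat18}.

\subsection{Organization of this paper}

Section \ref{sec_prep} reduces the problem to an energy on the sphere. Section \ref{sec_convex} contains the convexity inequality, and Section \ref{sec_poin} derives \eqref{sketch1} from it. Theorems \ref{thm_main1}, \ref{thm_main2} and \ref{thm_rest} are proved in Sections \ref{sec_proof1}, \ref{sec_proof2} and \ref{sec_proof3}, respectively.

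We write $\|\cdot\|$ for the norm of $L^2(\sigma)$ and identify a function $f$ on $S$ with the measure $f\sigma$. In expressions involving two points $\omega,\omega'\in S$, we abbreviate $f=f(\omega)$ and $f'=f(\omega')$. Lipschitz constants on $S$ refer to the geodesic distance. We set
\begin{equation}
a=\frac q2,\qquad s=d-1-q,\qquad \cC_q(K)=\frac{V_q(B)}{V_q(K)}\,.
\end{equation}
Most of the paper uses the assumption
\begin{equation}
\text{{\bf (Q)}:}\quad d\ge3,\qquad \max\{d-3,\tfrac12\}\le q\le d-2\,,
\end{equation}
which implies $1\le s\le2$ and $d/7\le q\le d$. In Sections \ref{sec_prep}--\ref{sec_proof1}, the constants $c,C>0$ are independent of $d$ and $q$.

\section{Preparations}\label{sec_prep}

\subsection{The Euler-Lagrange condition}

We use the following facts from \cite{Lan72}. The Riesz kernel is strictly positive definite. A compact set $K$ with $V_q(K)<\infty$ carries a unique minimizer $\rho$, its equilibrium measure. The potential $P=|\cdot|^{-q}*\rho$ satisfies $P\le V_q(K)$ on $\supp\rho$, and $P\ge V_q(K)$ Lebesgue-a.e. on $K$.

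\begin{lemma}\label{lem_bdry}
If $0<q\le d-2$ and $V_q(K)<\infty$, then $\supp\rho\subset\partial K$.
\end{lemma}
\begin{proof}
The function $P$ is superharmonic, so $P\ge V_q(K)$ everywhere in the interior of $K$. At an interior point of $K$ belonging to $\supp\rho$, it would attain a local minimum, and hence be constant nearby. This is impossible, because $-\Delta P$ is a positive multiple of $\rho$ if $q=d-2$, and of $|\cdot|^{-q-2}*\rho$ if $q<d-2$.
\end{proof}

By uniqueness and symmetry, the equilibrium measure of $B$ is $\sigma$ for $0<q\le d-2$. Consequently a compact set $K\subset B$ satisfies $\cC_q(K)\le1$, with equality exactly when $S\subset K$. To prove Theorems \ref{thm_main1} and \ref{thm_main2}, it therefore suffices to show that
\begin{equation}\label{goal}
\diam K\le2\ \text{ and }\ \cC_q(K)\ge1\quad\Longrightarrow\quad K\text{ lies in a translate of }B\,.
\end{equation}

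\subsection{The energy on a radial graph}

Let $0<q\le d-2$. For a Lipschitz function $T$ on $S$, put
\begin{equation}
w=e^{aT},\qquad K_T=\{t\omega:\omega\in S,\ 0\le t\le e^{T(\omega)}\},\qquad \cD[T]=\int_Se^{qT}|\nabla T|^2\rd\sigma=\frac{\|\nabla w\|^2}{a^2}\,,
\end{equation}
and
\begin{equation}
k_T(\omega,\omega')=\frac1{V_q(B)}\Big(|\omega-\omega'|^2+4\sinh^2\frac{T-T'}2\Big)^{-a}.
\end{equation}
Let $E_T[m,m_0]=\iint k_T\rd m\rd m_0$ and $E_T[m]=E_T[m,m]$. The round kernel $k_0$ corresponds to $T=0$, and $k_T\le k_0$. For fixed $T,d,q$ the two kernels are comparable. We denote by $\cM_+$ the set of nonnegative measures $m$ on $S$ with $E_0[m]<\infty$. Such measures have no atoms.

Note that
\begin{equation}
|e^T\omega-e^{T'}\omega'|^{-q}=\frac{V_q(B)\,k_T(\omega,\omega')}{ww'}\,.
\end{equation}
In particular $E_T$ is nonnegative on differences of elements of $\cM_+$. Also $1/V_q(K)$ is the maximum of $2\mu(K)-I_q[\mu]$ over nonnegative measures $\mu$ on $K$. By Lemma \ref{lem_bdry}, for $K=K_T$ we may take $\mu$ to be the lift of $wm/V_q(B)$ to the graph. This gives
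\begin{equation}\label{capvar}
\cC_q(K_T)=\max_{m\in\cM_+}\Big(2\int_Sw\rd m-E_T[m]\Big)\,.
\end{equation}

\subsection{Spherical harmonics}

Let $f_\ell$ be the component of degree $\ell$ of $f$, so that $-\Delta f_\ell=L_\ell f_\ell$ with $L_\ell=\ell(\ell+d-2)$. By the Funk--Hecke formula (see \cite{Bec93}), the operator $\cK$ with kernel $k_0$ acts in degree $\ell$ as multiplication by
\begin{equation}\label{kappa}
\kappa_\ell=\prod_{i=0}^{\ell-1}\frac{a+i}{a+s+i}\in(0,1]\,.
\end{equation}
Define $\|f\|_+^2=\sum_\ell\kappa_\ell^{-1}\|f_\ell\|^2$. If $f$ is continuous and $\varphi$ is a difference of elements of $\cM_+$, then
\begin{equation}\label{dual}
\Big|\int_Sf\rd\varphi\Big|\le\|f\|_+\,E_0[\varphi]^{1/2}\,.
\end{equation}
For polynomials this is the Cauchy--Schwarz inequality for $E_0[\cK^{-1}f,\varphi]$. The general case follows by taking Ces\`aro means of sufficiently high order, which converge uniformly and do not increase $\|\cdot\|_+$.

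\begin{lemma}\label{lem_kappa}
Assume {\bf (Q)}. Then
\begin{equation}\label{kappa1}
\kappa_\ell^{-1}\le1+\frac{L_\ell}{a^2},\qquad \kappa_\ell^{-1}\le C\Big(1+\frac\ell a\Big)^s\,.
\end{equation}
Moreover, for every $\lambda\ge1$ and $f\in H^1(S)$,
\begin{equation}\label{interp}
\|f\|_+^2\le C\lambda^s\Big(\|f\|^2+\frac{\|\nabla f\|^2}{a^2\lambda^2}\Big)\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $s\le2$ and $q\le d-2$,
\begin{equation}
\kappa_\ell^{-1}\le\frac{(a+\ell)(a+\ell+1)}{a(a+1)}=1+\frac{\ell(\ell+q+1)}{a(a+1)}\le1+\frac{L_\ell}{a^2}\,.
\end{equation}
Next, $\ln\kappa_\ell^{-1}\le s\sum_{i<\ell}(a+i)^{-1}\le s/a+s\ln(1+\ell/a)$, and $s/a\le8$. Finally, \eqref{interp} follows from
\begin{equation}
\Big(1+\frac\ell a\Big)^s\le\lambda^s\Big(1+\frac\ell{a\lambda}\Big)^2\le2\lambda^s\Big(1+\frac{L_\ell}{a^2\lambda^2}\Big)\,.
\end{equation}
\end{proof}

\section{Convexity of the energy on Lipschitz graphs}\label{sec_convex}

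We call $T$ \emph{$M$-admissible} if both $\sup|T|$ and the Lipschitz constant of $T$ are at most $M$.

\begin{theorem}\label{thm_convex}
Assume {\bf (Q)}, and let $T$ be $M$-admissible. There are $c,C>0$, depending only on $M$, such that for all $m,m_0\in\cM_+$,
\begin{equation}\label{convex}\begin{split}
E_T[m]\ge{}&2E_0[m,m_0]-E_0[m_0]+\frac c{\sqrt d}E_0[m-m_0]\\
&-C\iint k_0(\omega,\omega')\min\Big\{1,\frac{d\,(T-T')^2}{|\omega-\omega'|^2}\Big\}\rd m(\omega)\rd m_0(\omega')\,.
\end{split}\end{equation}
\end{theorem}

The proof uses a decomposition of the kernel into balls, as in \cite{FL86}, with an additional Gaussian factor for the height of the graph.

\begin{lemma}\label{lem_balls}
Assume {\bf (Q)} and let $\Lambda=2^{14}(a+1)$. There exist a random variable $Z\in(0,2]$ and a positive measure $\Pi$ on the set of open balls $A=B(\xi;\epsilon)\subset\mathbb{R}^d$ such that, for $r=|\omega-\omega'|>0$ and $z\in\mathbb{R}$,
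\begin{equation}\label{balls}
\int{\bf 1}_A(\omega){\bf 1}_A(\omega')e^{-\Lambda z^2/\epsilon^2}\rd\Pi(A)=k_0(\omega,\omega')\,\mathbb{E}\,e^{-\Lambda Z^2z^2/r^2}\le\frac{(r^2+z^2)^{-a}}{V_q(B)}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi(u)$ be the volume of the intersection of two unit balls whose centers are at distance $u$, divided by $|B|$. The function $\chi$ is nonincreasing, vanishes for $u\ge2$, and satisfies $\chi\le1$ and $\chi(1)\ge2^{-d}$. Hence
\begin{equation}
N:=\int_0^\infty u^{q-1}\chi(u)\rd u\ge\frac{2^{-d}}q\,.
\end{equation}
Let $Z$ have density $u^{q-1}\chi(u)/N$, and set
\begin{equation}
\rd\Pi=\frac{\rd\xi\rd\epsilon}{V_q(B)\,N\,\epsilon^{q+1}\,|B(0;\epsilon)|}\,.
\end{equation}
Integrating in $\xi$ and substituting $u=r/\epsilon$ gives the equality in \eqref{balls}.

Since $d\le7q$, we have $\mathbb{P}(Z\le u)\le2^du^q\le(2^7u)^q$. Thus $2^{14}Z^2$ stochastically dominates the distribution $at^{a-1}\rd t$ on $[0,1]$. With $v=z/r$, it follows that
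\begin{equation}\begin{split}
\mathbb{E}\,e^{-\Lambda Z^2v^2}&\le a\int_0^1t^{a-1}e^{-(a+1)v^2t}\rd t\\
&\le a\int_0^1t^{a-1}(1+v^2t)^{-a-1}\rd t=(1+v^2)^{-a}\,.
\end{split}\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
Put $\tau=T\cosh M$. Then
\begin{equation}
2\Big|\sinh\frac{T-T'}2\Big|\le|\tau-\tau'|\le M_1|\omega-\omega'|,\qquad M_1=\frac\pi2M\cosh M\,.
\end{equation}
For a ball $A$ of radius $\epsilon$, consider the positive semidefinite form
\begin{equation}
\Gamma_A[m,m_0]=\int_A\int_Ae^{-\Lambda(\tau-\tau')^2/\epsilon^2}\rd m(\omega)\rd m_0(\omega')\,,
\end{equation}
and write
\begin{equation}
X=m(A),\qquad X_0=m_0(A),\qquad Y=XX_0-\Gamma_A[m,m_0]\in[0,XX_0]\,.
\end{equation}

The values of $\tau$ on $A\cap S$ lie in an interval of length $2M_1\epsilon$. Divide it into $n=\lfloor2M_1\sqrt\Lambda\rfloor+2$ disjoint intervals of length at most $\epsilon/\sqrt\Lambda$, and let $X_1,\dots,X_n$ be the $m$-masses of the corresponding parts of $A\cap S$. Because $m\ge0$, we may discard the interactions between different parts. This gives
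\begin{equation}\label{crude}
\Gamma_A[m,m]\ge e^{-1}\sum_{i=1}^nX_i^2\ge\delta X^2,\qquad\delta:=\frac1{en}\in\Big[\frac c{\sqrt d},\frac14\Big]\,.
\end{equation}

We claim that
\begin{equation}\label{local}
\Gamma_A[m,m]\ge2XX_0-X_0^2+\delta(X-X_0)^2-4Y\,.
\end{equation}
If $Y\ge\frac12XX_0$, the right side is at most $-X_0^2+\delta(X^2+X_0^2)\le\delta X^2$, and \eqref{crude} applies. Otherwise $XX_0>0$ and $Y=\eta XX_0$ with $0\le\eta<\frac12$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Gamma_A[m,m]\,X_0^2\ge\Gamma_A[m,m]\,\Gamma_A[m_0,m_0]\ge(1-\eta)^2X^2X_0^2\,.
\end{equation}
Therefore
\begin{equation}\begin{split}
\Gamma_A[m,m]&\ge(1-\eta)^2(X-X_0)^2+(1-\eta)^2(2XX_0-X_0^2)\\
&\ge\tfrac14(X-X_0)^2+2(1-2\eta)XX_0-X_0^2\,,
\end{split}\end{equation}
and \eqref{local} follows.

Now integrate \eqref{local} with respect to $\Pi$. Lemma \ref{lem_balls} with $z=\tau-\tau'$ gives $\int\Gamma_A[m,m]\rd\Pi\le E_T[m]$. With $z=0$, it shows that the first three terms on the right integrate to $2E_0[m,m_0]-E_0[m_0]+\delta E_0[m-m_0]$. Finally, since $Z\le2$,
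\begin{equation}
\int Y\rd\Pi\le\iint k_0\min\Big\{1,\frac{4\Lambda(\tau-\tau')^2}{|\omega-\omega'|^2}\Big\}\rd m\rd m_0\,.
\end{equation}
As $\Lambda\le Cd$, this proves \eqref{convex}.
\end{proof}

\section{Poincar\'e-type inequalities on the sphere}\label{sec_poin}

We will apply \eqref{convex} with $m_0=w$. The error term is then linear in $m$, and the aim of this section is to bound it by $\cD[T]$ and $E_0[m-w]$.

For $0<r<2$, let $\langle F\rangle_r(\omega)$ be the average of $F(\omega,\omega')$ over $\{\omega'\in S:|\omega-\omega'|=r\}$. In polar coordinates around $\omega$,
\begin{equation}\label{polar}
\int_Sk_0(\omega,\omega')F(\omega,\omega')\rd\sigma(\omega')=\int_0^2\langle F\rangle_r(\omega)\rd\nu(r)\,,
\end{equation}
where $\nu$ is the probability measure proportional to $r^{s-1}(1-r^2/4)^{(d-3)/2}\rd r$. Under $\nu$, the variable $r^2/4$ has the beta distribution with parameters $\frac s2$ and $\frac{d-1}2$. Hence, under {\bf (Q)} and for $-s/4\le p\le1$,
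\begin{equation}\label{moments}
\int_0^2(d\,r^2)^p\rd\nu(r)=(4d)^p\frac{\Gamma(\frac s2+p)\,\Gamma(\frac{d-1+s}2)}{\Gamma(\frac s2)\,\Gamma(\frac{d-1+s}2+p)}\le C\,.
\end{equation}

\begin{lemma}\label{lem_avg}
\textnormal{(i)} For $f\in H^1(S)$,
\begin{equation}
\int_S\langle|f-f'|^2\rangle_r\rd\sigma\le\frac{Cr^2}d\|\nabla f\|^2\,.
\end{equation}

\textnormal{(ii)} If $F$ is Lipschitz on $S\times S$ and $|\nabla_\omega F|+|\nabla_{\omega'}F|\le g(\omega)+g(\omega')$ a.e., then $\|\nabla\langle F\rangle_r\|\le2\|g\|$.
\end{lemma}
\begin{proof}
For (i), write $f'-f$ as an integral along the geodesic from $\omega$ to $\omega'$, whose length is at most $\pi r/2$, and apply the Cauchy--Schwarz inequality. The geodesic flow preserves the uniform measure on the unit tangent bundle, and the mean of $|\nabla f\cdot e|^2$ over unit tangent vectors $e$ is $|\nabla f|^2/(d-1)$.

For (ii), first let $F$ be smooth and $g$ continuous. Given a unit vector $e\perp\omega$, let $O_t$ be the rotation by angle $t$ in the plane spanned by $\omega$ and $e$. Then $\langle F\rangle_r(O_t\omega)$ is the average of $F(O_t\omega,O_t\omega')$ over $|\omega-\omega'|=r$. Every point of $S$ moves with speed at most 1, so $|\nabla\langle F\rangle_r|\le g+\langle g'\rangle_r$. Jensen's inequality gives the claim. In general, convolve $F$ in each variable with a smooth approximate identity on $SO(d)$. This replaces $g$ by an average of its rotations, and we can pass to the limit by weak lower semicontinuity.
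\end{proof}

\begin{lemma}\label{lem_error}
Assume {\bf (Q)} and let $T$ be Lipschitz. There is a continuous function $G$ on $S$ such that
\begin{equation}\label{Gmajor}
\int_Sk_0(\omega,\omega')\min\Big\{1,\frac{d\,(T-T')^2}{|\omega-\omega'|^2}\Big\}w'\rd\sigma(\omega')\le CG(\omega)
\end{equation}
for all $\omega\in S$, and
\begin{equation}\label{Gbounds}
\int_SGw\rd\sigma\le C\cD[T],\qquad\|G\|_+^2\le C\cD[T]\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta(t)=1-(1-t^2)_+^2$. Then $\min\{1,t^2\}\le\zeta(t)\le\min\{1,2t^2\}$. The derivative of $\zeta$ is bounded by 2 in absolute value and vanishes for $|t|\ge1$. Put $u=aT=\ln w$ and
\begin{equation}
\lambda_r=\max\Big\{1,\frac1{r\sqrt d}\Big\},\qquad b_r=\lambda_r^2\,d\,r^2=\max\{1,d\,r^2\}\,.
\end{equation}
Define
\begin{equation}
F_r(\omega,\omega')=\zeta\big(\lambda_r(u-u')\big)w',\qquad G_r=\langle F_r\rangle_r,\qquad G=\int_0^2G_r\rd\nu(r)\,.
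\end{equation}
The $G_r$ are continuous and uniformly bounded, so $G$ is continuous. Since $d\le14a$, we have $d(T-T')^2/r^2\le196\lambda_r^2(u-u')^2$. Thus \eqref{Gmajor} follows from \eqref{polar}.

The elementary inequalities $\sqrt{ww'}\,|u-u'|\le|w-w'|$ and $w'\min\{1,|u-u'|\}\le2|w-w'|$ give
\begin{equation}
wF_r\le2\lambda_r^2|w-w'|^2,\qquad F_r\le4\lambda_r|w-w'|\,.
\end{equation}
By Lemma \ref{lem_avg}(i) and $\|\nabla w\|^2\le d^2\cD[T]$, we obtain
\begin{equation}\label{Gr1}
\int_SG_rw\rd\sigma+\|G_r\|^2\le Cb_r\cD[T]\,.
\end{equation}
Together with \eqref{moments}, this proves the first bound in \eqref{Gbounds}.

Where the derivative of $\zeta$ in $F_r$ does not vanish, we have $|u-u'|\le1$ and hence $w'\le ew$. Consequently
\begin{equation}
|\nabla_\omega F_r|\le2e\lambda_r|\nabla w(\omega)|,\qquad|\nabla_{\omega'}F_r|\le3\lambda_r|\nabla w(\omega')|\,.
\end{equation}
Lemma \ref{lem_avg}(ii) gives $\|\nabla G_r\|^2\le Ca^2\lambda_r^2\cD[T]$. Combining this with \eqref{Gr1} and \eqref{interp} for $\lambda=\lambda_r$, we get $\|G_r\|_+^2\le C\lambda_r^sb_r\cD[T]$. Finally $\lambda_r^{s/2}b_r^{1/2}\le(d\,r^2)^{-s/4}+d\,r^2$. Minkowski's inequality and \eqref{moments} now give the second bound in \eqref{Gbounds}.
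\end{proof}

\begin{theorem}\label{thm_cap}
Assume {\bf (Q)}, and let $T$ be $M$-admissible. There are $c,C>0$, depending only on $M$, such that for all $m\in\cM_+$,
\begin{equation}\label{capbound}
2\int_Sw\rd m-E_T[m]+\frac c{\sqrt d}E_0[m-w]\le\|w\|^2+C\sqrt d\,\cD[T]\,.
\end{equation}
In particular $\cC_q(K_T)\le\|w\|^2+C\sqrt d\,\cD[T]$.
\end{theorem}
\begin{proof}
Let $\varphi=m-w$. Theorem \ref{thm_convex} with $m_0=w$, together with \eqref{Gmajor}, gives
\begin{equation}\label{cap1}\begin{split}
2\int_Sw\rd m-E_T[m]+\frac c{\sqrt d}E_0[\varphi]\le{}&\|w\|^2+\int_Sw\big((1-\cK)w+CG\big)\rd\sigma\\
&+\int_S\big(2(1-\cK)w+CG\big)\rd\varphi\,.
\end{split}\end{equation}
By \eqref{kappa1}, both $1-\kappa_\ell$ and $(1-\kappa_\ell)^2/\kappa_\ell$ are at most $\kappa_\ell^{-1}-1\le L_\ell/a^2$. Hence
\begin{equation}
\int_Sw(1-\cK)w\rd\sigma\le\cD[T],\qquad\|(1-\cK)w\|_+^2\le\cD[T]\,.
\end{equation}
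By \eqref{Gbounds} and \eqref{dual}, the right side of \eqref{cap1} is at most
\begin{equation}
\|w\|^2+C\cD[T]+C\cD[T]^{1/2}E_0[\varphi]^{1/2}\,.
\end{equation}
Young's inequality gives \eqref{capbound} with $c$ halved. The last assertion follows from \eqref{capvar}.
\end{proof}

\section{Proof of Theorem \ref{thm_main1}}\label{sec_proof1}

It remains to prove \eqref{sketch2}. We use the functional Blaschke--Santal\'o inequality in the following form.

\begin{theorem}[\cite{Leh09}]\label{thm_santalo}
Let $f_1,f_2$ be nonnegative integrable Borel functions on $\mathbb{R}^d$ with $f_1(\bx)f_2(\by)\le e^{-\bx\cdot\by}$ for all $\bx,\by$. If $f_1$ has its barycenter at the origin, then $\int f_1\int f_2\le(2\pi)^d$.
\end{theorem}

\begin{lemma}\label{lem_psi}
There are absolute constants $M,t_0>0$ with the following property. For each compact $K\subset\mathbb{R}^d$ with $\diam K\le2$ there is an $M$-admissible function $\psi$ such that
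\begin{equation}\label{psi1}
\int_Se^{d\psi}\rd\sigma\le1\,,
\end{equation}
and, after a translation of $K$,
\begin{equation}\label{psi2}
\ln R\le\psi(\omega')+\frac{\vartheta(\omega,\omega')^2}{2t_0}\qquad\text{whenever }R\omega\in K,\ R>0,\ \omega,\omega'\in S\,.
\end{equation}
Here $\vartheta$ denotes the geodesic distance.
\end{lemma}
\begin{proof}
We may enlarge $K$ to a convex body of constant width 2. Then $\tilde K=\frac12(K+B)$ also has constant width 2. Translate $K$ so that $\bz\mapsto\int_{\tilde K}|\bx-\bz|^{d+3}\rd\bx$ is minimized at $\bz=0$. Then
\begin{equation}\label{center}
\int_{\tilde K}|\bx|^{d+1}\bx\rd\bx=0\,.
\end{equation}

We first show that the origin lies well inside $\tilde K$. Let $\mu$ be the probability measure proportional to $|\bx|^{d+1}\rd\bx$ on $\tilde K$. Since the weight increases with $|\bx|$, the second moment of $\mu$ is at least that of the uniform distribution on $\tilde K$. The latter is at least $\frac d{4(d+2)}\ge\frac18$, because $|\tilde K|\ge|\frac12B|$. For $\by\in\tilde K$, \eqref{center} now gives
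\begin{equation}
|\by|^2=\int|\bx-\by|^2\rd\mu(\bx)-\int|\bx|^2\rd\mu(\bx)\le4-\frac18\le\Big(2-\frac1{32}\Big)^2\,.
\end{equation}
As $\tilde K$ has constant width 2, it follows that $\frac1{32}B\subset\tilde K\subset2B$. Let $\varrho$ be the radial function of $\tilde K$. By convexity $|\nabla\ln\varrho|\le64$ a.e., so $\psi:=2\ln\varrho$ is $128$-admissible.

To prove \eqref{psi1}, suppose that $t=\omega\cdot\omega'>0$. The points $\varrho(\omega)\omega$ and $-\varrho(-\omega')\omega'$ belong to $\tilde K$, so
\begin{equation}
4\ge\varrho(\omega)^2+\varrho(-\omega')^2+2t\varrho(\omega)\varrho(-\omega')\ge4\sqrt t\,\varrho(\omega)\varrho(-\omega')\,.
\end{equation}
Thus $\omega\cdot\omega'\le e^{-\psi(\omega)-\psi(-\omega')}$ for all $\omega,\omega'\in S$. Define
\begin{equation}
f_1(r\omega)=\exp\big(-\tfrac12r^2e^{-2\psi(\omega)}\big),\qquad f_2(\by)=f_1(-\by)\,.
\end{equation}
The arithmetic-geometric mean inequality gives $f_1(\bx)f_2(\by)\le e^{-\bx\cdot\by}$. The barycenter of $f_1$ is a multiple of $\int_S\varrho^{2d+2}\omega\rd\sigma$, which vanishes by \eqref{center}. Both functions have integral $(2\pi)^{d/2}\int_Se^{d\psi}\rd\sigma$, so Theorem \ref{thm_santalo} gives \eqref{psi1}.

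To prove \eqref{psi2}, let $R\omega\in K$. Then $\frac12(R\omega+B)\subset\tilde K\subset 2B$, and in particular $R\le3$. If $\vartheta=\vartheta(\omega,\omega')\le\frac16$, the ray through $\omega'$ meets the ball $\frac12(R\omega+B)$, and
\begin{equation}
\varrho(\omega')^2\ge\frac14\Big(R\cos\vartheta+\sqrt{1-R^2\sin^2\vartheta}\Big)^2\ge R\cos\vartheta\sqrt{1-R^2\sin^2\vartheta}\ge Re^{-C\vartheta^2}\,.
\end{equation}
If $\vartheta>\frac16$, then $\ln R-\psi(\omega')\le\ln3+2\ln32\le C\vartheta^2$.
\end{proof}

\begin{theorem}\label{thm_envelope}
Assume {\bf (Q)}. There are absolute constants $M,c_0>0$ such that every compact $K\subset\mathbb{R}^d$ with $\diam K\le2$ has a translate contained in $K_T$, where $T$ is $M$-admissible and
\begin{equation}\label{envelope}
\|e^{aT}\|^2+c_0d\,\cD[T]\le1\,.
\end{equation}
\end{theorem}
\begin{proof}
Take $\psi,M,t_0$ from Lemma \ref{lem_psi}, and consider the Hopf--Lax flow
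\begin{equation}
\psi_0=\psi,\qquad\psi_t(\omega)=\min_{\omega'\in S}\Big(\psi(\omega')+\frac{\vartheta(\omega,\omega')^2}{2t}\Big),\quad t>0\,.
\end{equation}
It is nonincreasing in $t$ and Lipschitz in $(t,\omega)$, and it satisfies $\partial_t\psi_t=-\frac12|\nabla\psi_t|^2$ a.e. (see \cite{LV07}). Each $\psi_t$ is $M$-admissible. Indeed $\min\psi\le\psi_t\le\psi$, and any two points $\omega_1,\omega_2$ are related by a rotation that moves no point by more than $\vartheta(\omega_1,\omega_2)$.

Let $w_t=e^{a\psi_t}$ and $v(t)=\|w_t\|^2$. Since $q\le d$, \eqref{psi1} and Jensen's inequality give $v(0)\le1$. Also $\dot v(t)=-a\cD[\psi_t]$ for a.e. $t$. Put $\gamma(t)=(1-t/t_0)^2$, so that $|\dot\gamma|$ is a probability density on $[0,t_0]$, and define $T$ by
\begin{equation}
e^{aT}=w=\int_0^{t_0}|\dot\gamma(t)|\,w_t\rd t\,.
\end{equation}
The bounds $e^{-aM}\le w_t\le e^{aM}$ and $w_t(\omega)\le e^{aM\vartheta(\omega,\omega')}w_t(\omega')$ are preserved by averaging, so $T$ is $M$-admissible. Moreover $T\ge\psi_{t_0}$, and thus $K\subset K_T$ by \eqref{psi2}.

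By Jensen's inequality and integration by parts,
\begin{equation}
\|w\|^2\le\int_0^{t_0}|\dot\gamma|\,v\rd t=v(0)+\int_0^{t_0}\gamma\dot v\rd t\le1-a\int_0^{t_0}\gamma\,\cD[\psi_t]\rd t\,.
\end{equation}
By the Minkowski and Cauchy--Schwarz inequalities,
\begin{equation}
\cD[T]\le\int_0^{t_0}\frac{\dot\gamma^2}\gamma\rd t\int_0^{t_0}\gamma\,\cD[\psi_t]\rd t=\frac4{t_0}\int_0^{t_0}\gamma\,\cD[\psi_t]\rd t\,.
\end{equation}
Therefore $\|w\|^2+\frac{at_0}4\cD[T]\le1$. Since $a\ge d/14$, we may take $c_0=t_0/56$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main1}]
Let $M,c_0$ be given by Theorem \ref{thm_envelope}, and let $C$ be the constant of Theorem \ref{thm_cap} for this $M$. Choose $d_0\ge4$ with $c_0\sqrt{d_0}>C$. For $d\ge d_0$ and $d-3\le q\le d-2$, assumption {\bf (Q)} holds.

Suppose that $\diam K\le2$ and $\cC_q(K)\ge1$. After a translation we have $K\subset K_T$, with $T$ as in Theorem \ref{thm_envelope}. Then
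\begin{equation}
1\le\cC_q(K)\le\cC_q(K_T)\le\|w\|^2+C\sqrt d\,\cD[T]\le1-(c_0d-C\sqrt d)\,\cD[T]\,.
\end{equation}
This forces $\cD[T]=0$ and $\|w\|=1$. Hence $T=0$ and $K\subset B$, which is \eqref{goal}.
\end{proof}

\begin{remark}[Ratios of capacities]
For negative $p$, the capacity $\Capa_p$ of \cite{CL24} satisfies $\Capa_p(K)\ge2^{1/p}\diam K$, with equality for balls when $p\le-2$. Hence the ball maximizes $\Capa_q/\Capa_p$ for every $p\le-2$ and every pair $(d,q)$ covered by Theorem \ref{thm_main1} or Theorem \ref{thm_main2}.
\end{remark}

\section{Proof of Theorem \ref{thm_main2}}\label{sec_proof2}

In a fixed dimension the constants in \eqref{sketch1} and \eqref{sketch2} are too crude to be compared. We use Theorem \ref{thm_cap} only as an a priori estimate, and then compute the second-order term exactly, as in Fuglede's treatment of nearly spherical sets \cite{Fug89}. In this section constants may depend on $d$.

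\begin{proof}[Proof of Theorem \ref{thm_main2}]
Suppose that \eqref{goal} fails for a sequence $q_j\to d-2$ with $d-\frac52\le q_j\le d-2$. After enlarging the sets, we have convex bodies $K_j$ of constant width 2, none of them a ball, with $\cC_{q_j}(K_j)\ge1$. We place their Steiner points at the origin. The support function $h$ of $K_j$ then has no component of degree 1, and $h-1$ is odd. We pass to subsequences freely and usually omit the index $j$.

\medskip\noindent\emph{Step 1: compactness.}
The bodies converge in the Hausdorff distance to a body $K$ of constant width 2, and their equilibrium measures converge weakly to a probability measure on $K$. Truncating the kernels shows that $V_{d-2}(K)\le\liminf V_{q_j}(K_j)\le V_{d-2}(B)$. By Theorem \ref{thm_newton} and our normalization, $K=B$.

Hence $K_j=K_T$ with $T\to0$ uniformly. By convexity, the Lipschitz constant of $T$ also tends to 0. Let
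\begin{equation}
\epsilon=\big(\|T\|^2+\|\nabla T\|^2\big)^{1/2}>0\,.
\end{equation}
We may assume that $T/\epsilon\to g$ weakly in $H^1(S)$ and strongly in $L^2(S)$.

A convex body of mean width 2 has surface area at most that of $B$, by the Alexandrov--Fenchel inequalities \cite{Sch14}. This means that $\int_Se^{(d-1)T}\sqrt{1+|\nabla T|^2}\rd\sigma\le1$, and expanding gives
\begin{equation}
(d-1)\int_ST\rd\sigma\le-\Big(\frac12+o(1)\Big)\epsilon^2\,.
\end{equation}
Let $m$ be the maximizer in \eqref{capvar}. Theorem \ref{thm_cap} gives
\begin{equation}
1+cE_0[m-w]\le\|w\|^2+C\epsilon^2\le1+q\int_ST\rd\sigma+C\epsilon^2\,.
\end{equation}
Combining the last two inequalities, we may assume that
\begin{equation}\label{apriori}
E_0[m-w]\le C\epsilon^2,\qquad\epsilon^{-2}\int_ST\rd\sigma\to\beta\in(-\infty,0)\,.
\end{equation}

\medskip\noindent\emph{Step 2: consequences of constant width.}
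We have $h\ge e^T$ and $\int_Sh\rd\sigma=1$, so $\|h-e^T\|_{L^1}=O(\epsilon^2)$ by \eqref{apriori}. Thus $(h-1)/\epsilon\to g$ in $L^1$. It follows that $g$ contains only odd degrees $\ell\ge3$.

Fix a smooth function $\phi$ on $S$, and let $\Phi(\omega)=\exp_\omega(\epsilon\nabla\phi(\omega))$. For small $\epsilon$, this is a diffeomorphism that pushes $\sigma$ forward to a probability density $1-\epsilon\Delta\phi+O(\epsilon^2)$. Integrating the inequality $h\ge e^{T\circ\Phi}\cos(\epsilon|\nabla\phi|)$ gives
\begin{equation}
0\ge\int_S(e^T-1)\big(1-\epsilon\Delta\phi+O(\epsilon^2)\big)\rd\sigma-\frac{\epsilon^2}2\|\nabla\phi\|^2+o(\epsilon^2)\,.
\end{equation}
Divide by $\epsilon^2$ and let $j\to\infty$. We obtain
\begin{equation}
0\ge\beta+\frac12\|g\|^2+\int_S\nabla g\cdot\nabla\phi\rd\sigma-\frac12\|\nabla\phi\|^2\,.
\end{equation}
Letting $\phi\to g$ in $H^1$, we conclude that
\begin{equation}\label{beta1}
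\beta\le-\frac12\sum_\ell(1+L_\ell)\|g_\ell\|^2\,.
\end{equation}

\medskip\noindent\emph{Step 3: expansion of the capacity.}
Let $a_*=\frac{d-2}2$. By \eqref{kappa}, $\kappa_\ell\to a_*/(a_*+\ell)$ as $j\to\infty$. Fix $N$ and put
\begin{equation}
f=\sum_{\ell\le N}(a_*+\ell)g_\ell,\qquad m_0=1+\epsilon f,\qquad H(\omega)=\int_S(k_0-k_T)(\omega,\omega')\,m_0'\rd\sigma(\omega')\,.
\end{equation}
Then $m_0>0$ for large $j$, and $\|f\|\le C$ independently of $N$. From \eqref{capvar} and $E_T[m-m_0]\ge0$ we get
\begin{equation}\label{expand}\begin{split}
1\le\cC_q(K_T)\le{}&2\int_Swm_0\rd\sigma-E_0[m_0]+\int_SHm_0\rd\sigma\\
&+2\int_S(w-\cK m_0+H)\rd(m-m_0)\,.
\end{split}\end{equation}

We begin with the last integral. By \eqref{apriori}, $E_0[m-m_0]\le C\epsilon^2$ with $C$ independent of $N$. The functions $(w-1)/\epsilon$ are bounded in $H^1$ and converge to $a_*g$ in $L^2$. Since $s\le\frac32$, \eqref{kappa1} gives $\kappa_\ell^{-1}\le C(1+\ell)^{3/2}$. Therefore
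\begin{equation}
\epsilon^{-2}\|w-\cK m_0\|_+^2\to\sum_{\ell>N}a_*(a_*+\ell)\|g_\ell\|^2=:e_N^2\,,
\end{equation}
and $e_N\to0$ as $N\to\infty$.

We claim that $\|H\|_+=o(\epsilon)$. Choose $\eta\to0$ such that $|T-T'|\le\eta|\omega-\omega'|$. Let $t_r(\omega,\omega')$ be the truncation of $T-T'$ to the interval $[-\eta r,\eta r]$, and put
\begin{equation}
F_r=\Big(1-\big(1+4r^{-2}\sinh^2(t_r/2)\big)^{-a}\Big)m_0'\,.
\end{equation}
The truncation has no effect when $|\omega-\omega'|=r$, so $H=\int\langle F_r\rangle_r\rd\nu(r)$ by \eqref{polar}. In particular $H$ is continuous. With constants depending on $f$,
\begin{equation}
|F_r|\le\frac{C\eta}r|T-T'|,\qquad|\nabla_\omega F_r|+|\nabla_{\omega'}F_r|\le\frac{C\eta}r\big(|\nabla T(\omega)|+|\nabla T(\omega')|+\epsilon\big)\,.
\end{equation}
Lemma \ref{lem_avg} and \eqref{interp} with $\lambda=2/r$ give $\|\langle F_r\rangle_r\|_+\le C\eta\epsilon r^{-s/2}$. The claim follows from \eqref{moments}. By \eqref{dual}, the last term of \eqref{expand} is thus at most $(Ce_N+o(1))\epsilon^2$.

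For the first two terms on the right of \eqref{expand}, Taylor expansion gives
\begin{equation}\begin{split}
\epsilon^{-2}\Big(2\int_Swm_0\rd\sigma-E_0[m_0]-1\Big)\to2a_*\beta+a_*^2\|g\|^2+\sum_{\ell\le N}a_*(a_*+\ell)\|g_\ell\|^2\,.
\end{split}\end{equation}
For the third term, $1-(1+x)^{-a}\le ax$ gives
\begin{equation}
\int_SHm_0\rd\sigma\le(a_*+o(1))\int_0^2r^{-2}\int_S\langle|T-T'|^2\rangle_r\rd\sigma\rd\nu(r)\,.
\end{equation}
After division by $\epsilon^2$, the integrand in $r$ is bounded by Lemma \ref{lem_avg}(i), and it converges for each $r$. The densities of $\nu$ also converge boundedly, and $V_{d-2}(B)=1$. Hence
\begin{equation}
\limsup\epsilon^{-2}\int_SHm_0\rd\sigma\le a_*\iint\frac{|g-g'|^2}{|\omega-\omega'|^d}\rd\sigma\rd\sigma=a_*\sum_\ell\ell\|g_\ell\|^2\,.
\end{equation}
The last equality is Douglas' formula for the Dirichlet energy of the harmonic extension, obtained from the Poisson kernel $(1-|\bx|^2)|\bx-\omega'|^{-d}$.

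Insert these estimates in \eqref{expand}, and let $j\to\infty$ and then $N\to\infty$. After division by $2a_*$ we find
\begin{equation}\label{beta2}
0\le\beta+\sum_\ell(a_*+\ell)\|g_\ell\|^2\,.
\end{equation}
Since $\beta<0$, this implies $g\ne0$. But $1+L_\ell-2(a_*+\ell)=(\ell-1)(\ell+d-3)>0$ for $\ell\ge3$. Hence \eqref{beta1} and \eqref{beta2} contradict each other.
\end{proof}

\section{Proof of Theorem \ref{thm_rest}}\label{sec_proof3}

For part (i) we use a quadrature formula from \cite{GR95,BF98}, in the form stated in \cite[Section 2]{GIT19}. Let $q\ge1$, and let $z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_{q/2}$. There are positive weights $\gamma_0,\gamma_1,\dots$ such that
\begin{equation}\label{quad}
\int_0^\infty F(r)r^{q-1}\rd r=\gamma_0F(0)+\sum_{k\ge1}\gamma_kF(z_k)
\end{equation}
for every even entire function $F$ of exponential type at most 2 for which the integral converges absolutely. In effect, \eqref{quad} replaces the Riesz kernel by a constant plus a positive definite kernel, changing it only at distances greater than 2. It plays the role of the truncation of the potential in \cite{Shu25}.

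\begin{proof}[Proof of Theorem \ref{thm_rest}]
(i) Let $\rho$ be a probability measure with finite energy that satisfies {\bf (D)}, and put
\begin{equation}
F(r)=\int_S\iint e^{ir\omega\cdot(\bx-\by)}\rd\rho(\bx)\rd\rho(\by)\rd\sigma(\omega)\,.
\end{equation}
This is an even entire function of exponential type at most 2. It is nonnegative on $\mathbb{R}$, and $F(0)=1$. The Fourier representation of the energy reads $I_q[\rho]=c_{d,q}\int_0^\infty F(r)r^{q-1}\rd r$, so \eqref{quad} gives $I_q[\rho]\ge c_{d,q}\gamma_0$.

For $q>d-2$, the function $(1-|\bx|^2)_+^{(q-d)/2}$ is integrable. For the probability measure on $B$ proportional to it, $F(r)$ is a multiple of $r^{-q}J_{q/2}(r)^2$, which vanishes at every $z_k$. Thus $V_q(B)=c_{d,q}\gamma_0$, and \eqref{iso} follows.

(ii) Let $Y$ be a real spherical harmonic of odd degree $\ell$ with $\|Y\|=1$. For small $\epsilon$, the function $h=1+\epsilon Y$ is the support function of a smooth convex body $K_T$ of constant width 2, and $T$ is smooth in $(\epsilon,\omega)$. From $e^{T(\omega)}=\min\{h(\omega')/(\omega\cdot\omega'):\omega\cdot\omega'>0\}$ we obtain
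\begin{equation}
T=\epsilon Y-\frac{\epsilon^2}2\big(Y^2+|\nabla Y|^2\big)+O(\epsilon^3)\,.
\end{equation}
Use $m=1+\epsilon a\kappa_\ell^{-1}Y$ in \eqref{capvar}, which is positive for small $\epsilon$. This gives
\begin{equation}\label{second}
\cC_q(K_T)\ge1+a\epsilon^2\Big(a+\frac a{\kappa_\ell}-1-L_\ell+\iint k_0\frac{|Y-Y'|^2}{|\omega-\omega'|^2}\rd\sigma\rd\sigma\Big)+O(\epsilon^3)\,.
\end{equation}
By \eqref{kappa}, $\kappa_\ell^{-1}$ grows like $\ell^s$ as $\ell\to\infty$. If $q<d-3$, then $s>2$, and the expression in parentheses is positive for large $\ell$.

Finally, let $d=3$, $\ell=3$ and $q\to0$. Then $a/\kappa_3\to12=L_3$. With $P_3$ denoting the Legendre polynomial, the double integral in \eqref{second} tends to
\begin{equation}
\frac12\int_{-1}^1\frac{1-P_3(t)}{1-t}\rd t=\frac{11}6\,.
\end{equation}
The expression in parentheses therefore tends to $\frac56>0$. In both cases $\cC_q(K_T)>1$ for small $\epsilon\ne0$.
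\end{proof}

\end{document}
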